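# Attainable Sets and Games of Quasiconcave Markets: When Is Ordinal Balancedness Enough?

Claude

*Autonomous unpublished manuscript*

## Abstract

An exchange market with convex preferences induces a cooperative game with non-transferable utility. Scarf (1967) showed that this game is balanced in an ordinal sense, although its payoff sets need not be convex. Which games arise in this way has been studied since the 1970s. Even for a single payoff set, the strongest results we know of, due to Weber, cover only finite unions of corners and sets that become convex after rescaling the axes.

We settle the question for upper semicontinuous quasiconcave utilities. A compactly generated game comes from such a market if and only if it is ordinally totally balanced, and $n^25^n$ commodities suffice for $n$ players. In particular, every compactly generated set is attainable. For continuous utilities both statements are false, with three and four players respectively. They become true under a strict form of balancedness, which every quasiconcave market with continuous, strictly increasing utilities satisfies.

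## 1 Introduction

In an exchange market, each of $n$ players owns a bundle of divisible commodities and has a utility function over bundles. A coalition $S$ can redistribute what its members own. The utility vectors it can reach form a set $V(S)$, and these sets constitute a game with non-transferable utility (NTU). The set of the grand coalition is the *attainable set* of the market.

Convex preferences correspond to quasiconcave utilities. Scarf [11] proved that the games of such markets are balanced, and hence have non-empty cores. We study the converse: does balancedness capture everything that convex preferences imply about a game? The main obstacle is that bundles can be averaged, while the sets $V(S)$ may be far from convex. A representing market must keep every average of allocations inside the prescribed sets. A small example shows how tight this requirement can be.

**Example 1.** There are three players with non-negative payoffs. A single player gets $0$, a pair $\{i,j\}$ can reach $x_i+x_j\le1$, and the grand coalition can reach $x_1+2x_2+x_3\le2$. Fix $0<s<\frac12$. Let the pairs $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$ choose allocations worth $(s,1-s)$, $(1-s,s)$ and $(\frac12,\frac12)$.

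Giving each player the average of her two bundles yields at least $(s,1-s,s)$, which is already Pareto optimal. So player 1 must gain nothing from averaging a bundle worth $s$ with a strictly better one, for every such $s$. We will see that upper semicontinuous utilities allow this and continuous ones do not.

Our approach resembles Chen and Hatschka's analysis of multi-winner voting games [9]. There, scores are linear in the committee, so averaging the choices of a balanced family of coalitions creates no extra value. An explicit certificate splits payoffs into a coalition-independent *baseline* and a *surplus* paid only to those who benefit. A general NTU game has no such linearity, so we create it by mapping payoff vectors to finitely many *features*. The baseline then comes from Bondareva–Shapley duality [8, 12], the surplus is linear in the features, and together they give commodity prices.

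**Our contributions.** Table 1 summarizes the results.

1. **Semicontinuous markets.** Their games are exactly the ordinally totally balanced ones. Hence every compactly generated set is attainable.
2. **Continuous markets.** Every strictly totally balanced game arises from a continuous market. Hence so does every non-levelled attainable set.
3. **Counterexamples.** Neither strictness nor non-levelness can simply be dropped.

| | Upper semicontinuous | Continuous |
|---|---|---|
| Compactly generated sets | Always [C1] | Yes if non-levelled [C2]; can fail for $n=4$ [T3] |
| Totally balanced games | Always [T1] | Yes if strict [T2]; can fail for $n=3$ [T3] |

*Table 1. Representability by quasiconcave markets with finitely many commodities. T and C stand for Theorem and Corollary.*

**Related work.** Shapley and Shubik [13] characterized market games with transferable utility. Billera and Bixby [4, 5, 6] and Mas-Colell [10] studied NTU markets with *concave* utilities. Their games have convex payoff sets and satisfy a stronger, cardinal form of balancedness. That is a different representation problem, and we do not treat it.

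The study of more general markets goes back to Billera [3] and Weber [14]. Weber showed that every finite union of corners is attainable with continuous quasiconcave utilities, so that such attainable sets are dense. He later covered all compactly generated sets that a continuous, strictly increasing rescaling of the axes makes convex [15]. Billera and Weber [7] found a dense family that needs only $n(n-1)/2$ commodities. To our knowledge, no exact characterization was known, and the counterexamples below are new.

We borrow several devices. Commodities that stand for a player's time come from [13], and commodities indexed by pairs of players are in the spirit of [4]. Lemma 1 is an elementary relative of Assouad's snowflake embedding [1]. Lemma 2 adds rational approximations of the sign function and clears denominators, as Beigel, Reingold and Spielman [2] do.

**Paper outline.** Section 2 gives the definitions. Sections 3 and 4 treat semicontinuous and continuous markets. Section 5 lists what remains open.

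## 2 Preliminaries

Let $N=\{1,\dots,n\}$. A *coalition* is a non-empty subset of $N$. For a vector $r$, we write $r^S$ for its restriction to $S$ and $r(S)=\sum_{i\in S}r_i$. Vectors in $\mathbb R^T$ are extended to $N$ by zeros when needed. All norms are maximum norms.

### 2.1 Games

A set in $\mathbb R^S$ is *compactly generated* if it equals $C-\mathbb R^S_+$ for a non-empty compact set $C$. A *game* assigns such a set $V(S)=C_S-\mathbb R^S_+$ to every coalition $S$. No convexity is assumed. We place the origin so that $C_S\subseteq\mathbb R^S_+$ for all $S$.

A vector $\lambda=(\lambda_S)_{\emptyset\ne S\subseteq T}\ge0$ is *balanced for $T$* if $\sum_{S\ni i}\lambda_S=1$ for all $i\in T$.

**Definition 1 (Ordinal balancedness).** Consider a coalition $T$, a balanced vector $\lambda$ for $T$, and $r\in\mathbb R^T$ with $r^S\in V(S)$ whenever $\lambda_S>0$.

- The game is *totally balanced* if this always implies $r\in V(T)$.
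- It is *strictly totally balanced* if, in addition, $r\in\operatorname{int}V(T)$ whenever $r\ge0$ and some $S$ with $\lambda_S>0$ has a point $x\in V(S)$ with $x\ge r^S$ and $x\ne r^S$.

A compactly generated set $W$ is *non-levelled* if $x\in W$, $x\ge r\ge0$ and $x\ne r$ imply $r\in\operatorname{int}W$.

### 2.2 Markets

**Definition 2 (Market).** A *market* with $m$ commodities gives each player $i$ an endowment $\omega_i\in\mathbb R^m_+$ and a quasiconcave utility function $u_i\colon\mathbb R^m_+\to\mathbb R_+$. It is *semicontinuous* (resp. *continuous*) if every $u_i$ is upper semicontinuous (resp. continuous).

An *allocation for $S$* is a family of bundles $y_i\in\mathbb R^m_+$, $i\in S$, with sum $\omega(S)$. The game of the market is
$$V(S)=\{x\in\mathbb R^S:\text{some allocation for }S\text{ has }u_i(y_i)\ge x_i\text{ for all }i\in S\}.$$

The following necessary conditions come from Scarf's averaging argument.

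**Proposition 1.** *A semicontinuous market induces a totally balanced game. If all $u_i$ are continuous, strictly increasing in each commodity, and normalized by $u_i(0)=0$, then the game is strictly totally balanced.*

*Proof.* The allocations for $S$ form a compact set. So $V(S)$ is closed and bounded above, and it is generated by $V(S)\cap\mathbb R^S_+$.

Take $T,\lambda,r$ as in Definition 1, with allocations $y^S$ that attain $r^S$. The bundles $y_i=\sum_{S\ni i}\lambda_Sy_i^S$ sum to $\sum_S\lambda_S\omega(S)=\omega(T)$, and quasiconcavity gives $u_i(y_i)\ge r_i$.

In the strict case we can choose some $y_i^S$ with $u_i(y_i^S)>r_i\ge0$. This bundle is non-zero and can be shrunk slightly without its utility falling below $r_i$. After averaging, share the leftover equally. Every $j\in T$ then gets more than $r_j$. ∎

## 3 Semicontinuous Markets

In this section and in Section 4.1, we rescale payoffs so that $C_S\subseteq[0,1)^S$ for all $S$.

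### 3.1 Creating linearity

We first compare two numbers using only four functions of each. Let $\theta=1/(10n)$. For $s\in[0,1)$ with binary digits $s_1,s_2,\dots$, not ending in all ones, put
$$a(s)=\sum_{\ell\ge1}s_\ell\theta^\ell,\qquad b(s)=\sum_{\ell\ge1}s_\ell\theta^{2\ell}.$$
Define
$$\rho(s,t)=(a(s)-a(t))^2,\qquad F(s,t)=b(s)-b(t)-\Bigl(1-\frac1{2n}\Bigr)\rho(s,t).$$
Note that $\rho\le1/81$.

**Lemma 1.** *If $s\ge t$, then $\frac{\rho(s,t)}{6n}\le F(s,t)\le\frac{\rho(s,t)}n$. If $s<t$, then $F(s,t)\le-\rho(s,t)$. Moreover, $\mu(\varepsilon):=\inf\{\rho(s,t):|s-t|\ge\varepsilon\}$ is positive for every $\varepsilon\in(0,1)$.*

*Proof.* The case $s=t$ is trivial. Otherwise, let $\ell$ be the first position at which the digits differ, and let $\gamma=\theta/(1-\theta)\le1/(9n)$. Summing the tails shows that
$$\theta^{-\ell}|a(s)-a(t)|\quad\text{and}\quad\theta^{-2\ell}|b(s)-b(t)|$$
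both lie in $[1-\gamma,1+\gamma]$, and that $b(s)-b(t)$ has the sign of $s-t$. Hence
$$1-\frac1{3n}\le(1-\gamma)^3\le\frac{|b(s)-b(t)|}{\rho(s,t)}\le(1-\gamma)^{-3}\le1+\frac1{2n}.$$
The bounds on $F$ follow. Finally, $|s-t|\ge\varepsilon$ forces $\ell\le1+\log_2(1/\varepsilon)$, so $\mu(\varepsilon)>0$. ∎

Thus $F/\rho$ is small and positive when $s>t$, and at most $-1$ when $s<t$, however close the two numbers are. We now combine the coordinates. Fix a target $r\in[0,1)^N$. For $x\in[0,1)^S$, $i\in S$ and $\sigma\ge0$, let
$$\operatorname{loss}_r(x)=\max_{j\in S}(r_j-x_j),\qquad \pi^\sigma_{S,i}(x)=F(x_i,r_i)\prod_{j\in S\setminus\{i\}}\bigl(\rho(x_j,r_j)+\sigma\bigr).$$

**Lemma 2.** *Let $0<\sigma\le\frac12$ and $\varepsilon\in(0,1)$.*

*(a) If $x_i\ge r_i$, then $\pi^\sigma_{S,i}(x)\ge\sigma^{|S|-1}\rho(x_i,r_i)/(6n)\ge0$.*

*(b) If $\operatorname{loss}_r(x)\ge\varepsilon$ and $\sigma\le\mu(\varepsilon)/n$, then $\sum_{i\in S}\pi^\sigma_{S,i}(x)\le-\frac{\sigma^{|S|}}{n(n+1)}$.*

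*(c) In all cases, $\sum_{i\in S}\pi^\sigma_{S,i}(x)\le1$.*

*Proof.* Write $\rho_i=\rho(x_i,r_i)$. Part (a) is immediate from Lemma 1. Part (c) holds because $F\le1/n$ and $\rho_j+\sigma\le1$. For (b), write
$$\sum_{i\in S}\pi^\sigma_{S,i}(x)=\prod_{j\in S}(\rho_j+\sigma)\cdot\sum_{i\in S}\frac{F(x_i,r_i)}{\rho_i+\sigma}.$$
Each fraction is at most $1/n$. Some $j$ has $x_j\le r_j-\varepsilon$ and hence $\rho_j\ge n\sigma$, so its fraction is at most $-n/(n+1)$. The last sum is therefore at most $\frac{n-1}n-\frac n{n+1}=-\frac1{n(n+1)}$. The product is at least $\sigma^{|S|}$. ∎

The *features* of $S$ are the $4^{|S|}$ functions
$$x\mapsto\prod_{i\in S}g_i(x_i),\qquad g_i\in\{1,a,a^2,b\}.$$
Let $\Phi_S(x)$ be the vector of their values. The features take values in $[0,1]$, include the constant $1$, and do not depend on $r$. For constant $\sigma\le\frac12$, each $\pi^\sigma_{S,i}$ is a linear combination of them, with coefficients bounded in terms of $n$.

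### 3.2 Baselines, surpluses, and prices

**Definition 3 (Certificate).** A *certificate* for $r\in[0,1)^N$ consists of a *baseline* $\beta\in\mathbb R^N$ and, for every coalition $S$ and $i\in S$, a linear combination $\psi_{S,i}$ of the features of $S$, called the *surplus*. We require:

- (C1) $\beta_j\ge0$ whenever $r_j=0$.
- (C2) $\psi_{S,i}(x)\ge0$ whenever $x\in C_S$ and $x_i\ge r_i$.
- (C3) The *slack* $\beta(S)-\sum_{i\in S}\psi_{S,i}(x)$ is non-negative for all $x\in C_S$.

The *size* of a certificate is the largest absolute value of an entry of $\beta$ or a coefficient of some $\psi_{S,i}$.

For $r\in[0,1)^T$ and $\varepsilon\in(0,1)$, let $\mathcal F_\varepsilon(T,r)$ consist of the coalitions $S\subseteq T$ that have some $x\in C_S$ with $\operatorname{loss}_r(x)\le\varepsilon$. The next lemma shows that only these coalitions constrain the baseline.

**Lemma 3.** *Let $\beta\in\mathbb R^T$ satisfy $\beta(S)\ge0$ for all $S\in\mathcal F_\varepsilon(T,r)$. Then $\beta$ extends to a certificate for $r$ with slack $\beta(S)$ for $S\in\mathcal F_\varepsilon(T,r)$ and slack at least $1$ for $S\not\subseteq T$. Its size is bounded in terms of $n$, $\varepsilon$ and $\|\beta\|$.*

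*Proof.* Let $M=1+\sum_{i\in T}|\beta_i|$, and set $\beta_j=M$ for $j\notin T$. If $j\in T$ and $r_j=0$, then $\{j\}\in\mathcal F_\varepsilon(T,r)$. So (C1) holds.

Put $\psi_{S,i}=0$ if $S\in\mathcal F_\varepsilon(T,r)$ or $S\not\subseteq T$. This gives the stated slacks. For all other $S$, put
$$\psi_{S,i}=Mn(n+1)\,\sigma^{-|S|}\pi^\sigma_{S,i}\quad\text{with }\sigma=\mu(\varepsilon)/n.$$
Lemma 2(a) gives (C2). Lemma 2(b) gives $\sum_i\psi_{S,i}(x)\le-M\le\beta(S)$ on $C_S$. ∎

**Commodities and endowments.** There are two kinds of commodities.

- For each coalition $S$ and each ordered pair $(i,j)$ of distinct members, there is a *block* $[S,i,j]$ with one commodity per feature of $S$. Player $j$ owns one unit of each.
- For each coalition $H$ and each $j\notin H$, there is a *token* $[j,H]$. Player $j$ owns one unit.

In total there are at most $16n(n-1)5^{n-2}+n2^{n-1}\le n^25^n$ commodities.

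**Contracts.** A *contract* is a pair $(S,x)$ with $x\in C_S$. Under it, each $j\in S$ hands over

- the amounts $\Phi_S(x)$ of block $[S,i,j]$ to $i$, for every $i\in S\setminus\{j\}$, and
- the token $[j,H]$ to player $\min(S\cap H)$, for every $H\not\ni j$ that meets $S$.

The resulting bundles $y_i(S,x)$ form an allocation for $S$.

The blocks let us price the surpluses. The tokens handle players who accept utility $0$ and give their endowments away.

**Lemma 4.** *Let $(\beta,\psi)$ be a certificate for $r$, and let $H$ be a coalition containing the support of $r$. There are prices $p\ge0$, each at most twice the size of the certificate, and numbers $e_i$, $i\in H$, such that*
$$p\cdot y_i(S,x)-e_i\ge\psi_{S,i}(x)\quad\text{for all contracts }(S,x)\text{ and }i\in S\cap H,\tag{1}$$
$$\sum_{i\in H}e_i=p\cdot\omega(T)-\beta(T)\quad\text{for all }T\supseteq H.\tag{2}$$

*Proof.* Price each token $[j,H]$ at $\beta_j$, which is non-negative by (C1). For each $S$ that meets $H$, let $h=\min(S\cap H)$. For each other $i\in S\cap H$, write $\psi_{S,i}-\beta_i=q\cdot\Phi_S$, and split $q=q^+-q^-$ into positive and negative parts. Price block $[S,i,h]$ at $q^+$ and block $[S,h,i]$ at $q^-$. All remaining prices are zero. Set $e_i=p\cdot\omega_i-\beta_i$.

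Consider a contract $(S,x)$. The net trade of a player $i\in S\cap H$ other than $h$ has value $q\cdot\Phi_S(x)$, so (1) holds with equality. Player $h$ takes the opposite side of these trades and receives the tokens $[j,H]$ for $j\in S\setminus H$. Therefore
$$p\cdot y_h(S,x)-e_h=\beta(S)-\sum_{i\in(S\cap H)\setminus\{h\}}\psi_{S,i}(x)\ \ge\ \psi_{S,h}(x)+\sum_{j\in S\setminus H}\psi_{S,j}(x)$$
by (C3). The last sum is non-negative by (C2), since $r_j=0$ outside $H$. This proves (1).

Equation (2) holds because $p\cdot\omega_j=\beta_j$ for every $j\notin H$. ∎

### 3.3 The characterization

**Theorem 1.** *A game is induced by a semicontinuous market if and only if it is totally balanced. The market can be chosen with at most $n^25^n$ commodities and with bounded, non-decreasing utilities.*

*Proof.* Necessity is Proposition 1. Let $V$ be totally balanced, and take the commodities and endowments above.

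**Prices.** Fix a coalition $T$ and $r\in[0,1)^T\setminus V(T)$. By compactness, for small $\varepsilon$ the family $\mathcal F=\mathcal F_\varepsilon(T,r)$ consists exactly of the coalitions $S\subseteq T$ with $r^S\in V(S)$.

By total balancedness, the indicator vector of $T$ is not a non-negative combination of indicator vectors of members of $\mathcal F$. Farkas' lemma gives $\beta\in\mathbb R^T$ with $\beta(S)\ge0$ on $\mathcal F$ and $\beta(T)<0$.

Let $H$ be the support of $r$. It is non-empty because $0\in V(T)$. Lemmas 3 and 4 give prices $p^{T,r}$ and numbers $e_i^{T,r}$, $i\in H$.

**Utilities.** Define
$$u_i(y)=\inf\Bigl(\{1\}\cup\bigl\{r_i:\ (T,r)\text{ as above},\ r_i>0,\ p^{T,r}\cdot y<e_i^{T,r}\bigr\}\Bigr).$$
For $s\le1$, the set $\{u_i\ge s\}$ is the intersection of $\mathbb R^m_+$ with the half-spaces $p^{T,r}\cdot y\ge e_i^{T,r}$ for which $0<r_i<s$. It is closed, convex and upward closed. So $u_i$ is upper semicontinuous, quasiconcave and non-decreasing.

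**Correctness.** Consider a contract $(S,x)$ and $i\in S$. Whenever $0<r_i\le x_i$, (1) and (C2) give $p^{T,r}\cdot y_i(S,x)\ge e_i^{T,r}$. Hence $u_i(y_i(S,x))\ge x_i$, and $S$ attains all of $V(S)$.

Conversely, suppose that an allocation $(y_i)$ for $T$ has utility vector $v\notin V(T)$. Since $V(T)$ is closed, $r=\alpha v\notin V(T)$ for some $\alpha\in(0,1)$. With the prices for $(T,r)$, equation (2) gives
$$\sum_{i\in H}p\cdot y_i\le p\cdot\omega(T)<\sum_{i\in H}e_i.$$
So $p\cdot y_i<e_i$ for some $i\in H$. Then $v_i\le r_i<v_i$, a contradiction. ∎

**Corollary 1.** *Every compactly generated set $W\subseteq\mathbb R^N$ is the attainable set of a semicontinuous market.*

*Proof.* Let $V(N)=W$, and let $C_S=\{0\}$ for $S\ne N$. In Definition 1, either $\lambda_T>0$ or $r\le0$. In both cases $r\in V(T)$, so Theorem 1 applies. ∎

## 4 Continuous Markets

### 4.1 Existence under strict balancedness

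For continuity we need bounded prices at which every fixed gain in utility costs a fixed positive amount. To obtain them, we replace the constant $\sigma$ by a function of $x$ that vanishes very quickly as $x$ approaches $r$.

**Lemma 5.** *Let $\nu\colon(0,1)\to(0,1]$ be non-decreasing. There are non-decreasing functions $c_2,c_3\colon[0,1)\to[0,1]$ such that*
$$\tau(s,t)=(c_2(s)-c_2(t))(c_3(s)-c_3(t))$$
*satisfies $\tau(s,t)\le\nu(|s-t|)$ for $s\ne t$, and $\tau_k:=\inf\{\tau(s,t):|s-t|\ge2^{-k}\}>0$ for all $k\ge1$.*

*Proof.* Let $w_\ell=2^{-\ell}\nu(6^{-\ell})$ and $c_q(s)=\sum_{\ell\ge1}w_\ell\,q^{-\ell}\lfloor q^\ell s\rfloor$. The terms with $\ell=k$ give $\tau_k\ge w_k^2\,6^{-k}$.

Now let $s<t$, and choose $L\ge0$ with $6^{-L-1}\le t-s<6^{-L}$. Inside $(0,1)$, a multiple of $2^{-L}$ and a multiple of $3^{-L}$ are at least $6^{-L}$ apart. So for some $q\in\{2,3\}$, the interval $(s,t]$ contains no multiple of $q^{-L}$. For this $q$,
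$$c_q(t)-c_q(s)\le\sum_{\ell>L}w_\ell\le\nu(6^{-L-1})\le\nu(t-s).$$
The other factor is at most $1$. ∎

**Theorem 2.** *Every strictly totally balanced game is induced by a continuous market with $2^{O(n)}$ commodities and non-decreasing utilities.*

*Proof.* Let $\partial_T$ be the set of non-negative boundary points of $V(T)$. It is a compact subset of $[0,1)^T$. For $r\in\partial_T$, let $\mathcal G_{k,\varepsilon}(T,r)$ consist of the coalitions $S\subseteq T$ that have some $x\in C_S$ with
$$\operatorname{loss}_r(x)\le\varepsilon\quad\text{and}\quad\max_{i\in S}(x_i-r_i)\ge2^{-k}.$$
We first create slack for these coalitions, one scale at a time.

**Claim 2.1.** *For each $k\ge1$ there are $\varepsilon_k\in(0,2^{-k})$ and $B_k\ge1$ with the following property. For all $T$, every $r\in\partial_T$ has a certificate of size at most $B_k$ with $\beta(T)=0$, whose slack is at least $1$ for $S\in\mathcal G_{k,\varepsilon_k}(T,r)$ and for $S\not\subseteq T$.*

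*Proof.* We first show that for small $\varepsilon$, uniformly in $T$ and $r$, every balanced vector supported on $\mathcal F=\mathcal F_\varepsilon(T,r)$ vanishes on $\mathcal G=\mathcal G_{k,\varepsilon}(T,r)$.

Otherwise, take counterexamples with $\varepsilon\to0$. Pass to a subsequence on which $T$, the support of the balanced vector, and the offending member of $\mathcal G$ are constant, and on which $r$ and the witnesses $x^S\in C_S$ converge. In the limit, $r\in\partial_T$ and $x^S\ge r^S$ for all $S$ in the support, with $x^S\ne r^S$ for one of them. This contradicts strict total balancedness.

Fix such an $\varepsilon=\varepsilon_k<2^{-k}$. Consider the linear program that maximizes $\sum_{S\in\mathcal G}\lambda_S$ over balanced vectors supported on $\mathcal F$. It is feasible because $T\in\mathcal F$, and its value is $0$. Its dual gives $\beta\in\mathbb R^T$ with $\beta(T)=0$, $\beta(S)\ge0$ on $\mathcal F$, and $\beta(S)\ge1$ on $\mathcal G$. Choose one such $\beta$ for each of the finitely many triples $(T,\mathcal F,\mathcal G)$, and apply Lemma 3. ⋄

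We may take $\varepsilon_k$ decreasing and $B_k$ increasing. Put $\kappa_k=2^{-k}/B_k$, and apply Lemma 5 to
$$\nu(\delta)=\min\{\kappa_k,\mu(\varepsilon_k)\}/n^2\qquad\text{for }\delta\in[2^{-k},2^{1-k}).$$
Enlarge the features of $S$ to all monomials of degree at most $2n+2$ in $a(x_i),b(x_i),c_2(x_i),c_3(x_i)$, $i\in S$. There are $2^{O(n)}$ of them, and they include the old features. The blocks, the contracts and Lemma 4 carry over unchanged.

**Claim 2.2.** *There are $B$ and positive numbers $\eta_1,\eta_2,\dots$ with the following property. For all $T$, every $r\in\partial_T$ has a certificate of size at most $B$ with $\beta(T)=0$ and*
$$\psi_{S,i}(x)\ge\eta_k\quad\text{whenever }x\in C_S\text{ and }x_i\ge r_i+2^{-k}.\tag{3}$$

*Proof.* Sum the certificates of Claim 2.1 with weights $\kappa_k$. The result is a certificate of size at most $1$ with $\beta(T)=0$. Its slack is at least $\kappa_k$ for $S\in\mathcal G_{k,\varepsilon_k}(T,r)$ and for $S\not\subseteq T$.

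To each surplus $\psi_{S,i}$ we add the function
$$x\mapsto\sigma(x)\,\pi^{\sigma(x)}_{S,i}(x),\qquad\text{where }\sigma(x)=\sum_{j\in S}\tau(x_j,r_j).$$
This is a linear combination of the enlarged features, with coefficients bounded in terms of $n$. It vanishes at $x=r^S$.

For any other $x\in C_S$, choose $k$ with $2^{-k}\le\|x-r^S\|<2^{1-k}$. Then
$$0<\sigma(x)\le\min\{\kappa_k,\mu(\varepsilon_k)\}/n\le\tfrac12.$$
Condition (C2) is preserved by Lemma 2(a). For (C3) there are two cases.

- If $\operatorname{loss}_r(x)>\varepsilon_k$, the added terms have negative sum by Lemma 2(b).
- Otherwise $\operatorname{loss}_r(x)\le\varepsilon_k<2^{-k}$, so $x_i-r_i\ge2^{-k}$ for some $i$. Thus $S\in\mathcal G_{k,\varepsilon_k}(T,r)$ or $S\not\subseteq T$, and the slack was at least $\kappa_k$. By Lemma 2(c), the added terms sum to at most $\sigma(x)\le\kappa_k$.

Finally, Lemma 2(a) gives (3) for every $k$, with $\eta_k=\tau_k^{\,n}\mu(2^{-k})/(6n)$. ⋄

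**Utilities.** Let
$$\Lambda(z)=\sum_{k\ge1}2^{1-k}\min\{1,\max\{z,0\}/\eta_k\}.$$
This function is non-decreasing and uniformly continuous. It vanishes for $z\le0$, and $\Lambda(\eta_k)\ge2^{1-k}$.

Consider all triples $(T,r,H)$ where $r\in\partial_T$ and $H\subseteq T$ is a coalition containing the support of $r$. For each, Claim 2.2 and Lemma 4 provide $p$ and $(e_i)_{i\in H}$. Define
$$u_i(y)=\inf\{r_i+\Lambda(p\cdot y-e_i):\ (T,r,H)\text{ with }i\in H\}.$$
The set is non-empty, as we may take $T=H=\{i\}$. Each function under the infimum is non-negative, non-decreasing and quasiconcave, hence so is $u_i$. All prices are at most $2B$, so these functions share a modulus of continuity. Thus $u_i$ is continuous.

**Correctness.** Consider a contract $(S,x)$, a player $i\in S$, and a triple with $i\in H$. If $2^{-k}\le x_i-r_i<2^{1-k}$, then (1) and (3) give
$$r_i+\Lambda(p\cdot y_i(S,x)-e_i)\ge r_i+\Lambda(\eta_k)\ge x_i.$$
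If $x_i\le r_i$, the left-hand side is trivially at least $x_i$. So $S$ attains all of $V(S)$.

Conversely, suppose that an allocation $(y_i)$ for $T$ has utility vector $v\notin V(T)$. Let $H$ be the support of $v$, and let $\alpha\in[0,1)$ be maximal with $r=\alpha v\in V(T)$. Then $r\in\partial_T$. For the triple $(T,r,H)$, equation (2) gives $\sum_{i\in H}p\cdot y_i\le\sum_{i\in H}e_i$. So $p\cdot y_i\le e_i$ for some $i\in H$. Then $v_i\le r_i<v_i$, a contradiction. ∎

**Corollary 2.** *Every non-levelled compactly generated set is the attainable set of a continuous market.*

*Proof.* Use the game from Corollary 1. Only $S=N$ can have a point $x\in V(S)$ with $x\ge r^S\ge0$ and $x\ne r^S$. In that case $r$ is interior by non-levelness. So the game is strictly totally balanced. ∎

### 4.2 Counterexamples

We now show that continuity is a real restriction. The reason is that averaging with a strictly better bundle almost always helps.

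**Lemma 6.** *Let $u\colon\mathbb R^m_+\to\mathbb R$ be continuous and quasiconcave. For all but countably many $s$, the inequalities $u(y)\ge s$ and $u(y')>s$ imply $u\bigl(\frac{y+y'}2\bigr)>s$.*

*Proof.* Call $s$ *thick* if $u^{-1}(s)$ contains a non-empty relatively open subset of some face of $\mathbb R^m_+$. There are finitely many faces and each is separable, so only countably many values are thick.

Let $s$ not be thick, and assume $y\ne y'$. Let $X$ be the face whose relative interior contains $z=(y+y')/2$. Then $y,y'\in X$. The set $U=\{w\in X:u(w)>s\}$ is convex and open in $X$. Moving $y'$ slightly towards $z$ gives a point $y''$ such that $U$ contains a ball $D$ around $y''$ in the affine hull of $X$.

For $0<\alpha<1$, quasiconcavity gives $u\ge s$ on the ball $(1-\alpha)y+\alpha D$. Since $s$ is not thick, this ball meets $U$. Letting $\alpha\to0$ shows that $y$ lies in the closure of $U$. So $z$ lies strictly between a closure point and a relative interior point of the convex set $U$. Hence $z\in U$. ∎

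**Theorem 3.**

*(a) The three-player game of Example 1 is totally balanced, but no continuous market induces it.*

*(b) The set generated by $\{x\in[0,1]^4:\ x_1+x_2\le1\text{ or }x_3+x_4\le1\}$ is not the attainable set of any continuous market.*

*Proof.* (a) In Definition 1 we may replace $r$ by its positive part, and the cases $|T|\le2$ are immediate. For three players, the support of a balanced vector contains a partition of $N$ or all three pairs.

- The partition $\{N\}$ is trivial.
- Any other partition gives $r(N)\le1$, and hence $r_1+2r_2+r_3\le2$.
- The three pairs give $(r_1+r_2)+(r_2+r_3)\le2$.

So the game is totally balanced.

Suppose that a continuous market induces it. Choose $s\in(0,\frac12)$ outside the exceptional set of Lemma 6 for $u_1$, and average the three allocations of Example 1. The result is an allocation for $N$ with $u_1>s$, $u_2\ge1-s$ and $u_3\ge s$. Then $u_1+2u_2+u_3>2$, a contradiction.

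(b) Suppose that a continuous market has this attainable set. Choose $s\in(0,1)$ outside the exceptional sets for $u_1$ and $u_3$. Average two allocations that attain $(s,1-s,1,1)$ and $(1,1,s,1-s)$. The result has $u_1+u_2>1$ and $u_3+u_4>1$, a contradiction. ∎

The same two points show that no strictly increasing rescaling of the axes makes the set in (b) convex. Corollary 1 therefore covers sets that [15] does not.

## 5 Conclusion

Ordinal total balancedness describes exactly the games of markets with upper semicontinuous quasiconcave utilities. Such markets place no restriction on the shape of a compactly generated attainable set. With continuous utilities the equivalence fails, even for a three-player game with linear Pareto frontiers, while strict total balancedness is sufficient.

Three questions remain open.

1. We have not characterized the games of continuous markets. They include all strictly totally balanced games and form a proper subclass of the totally balanced ones. An exact description must account for the countably many exceptional levels in Lemma 6.
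2. We do not know whether every compactly generated set in $\mathbb R^3$ is the attainable set of a continuous market.
3. Our markets use exponentially many commodities, whereas quadratically many suffice for a dense family of attainable sets [7]. We do not know the number needed for exact representation.
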